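\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conv}{\operatorname{Conv}}

\title{Kalai's Tverberg problem for unions of convex sets:\\ Growth in the number of parts, and the limits of disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_r(d,s)$ be the least $n$ such that any $n$ points in $\R^d$ can be divided into $r$ parts so that, however each part is covered by a union of $s$ convex sets, the $r$ unions have a common point. By Tverberg's theorem, $f_r(d,1)$ is linear in $r$. For larger $s$, the exponent of $r$ was only known to lie between $2$ and $d+2$. We show that it is $d+1$ as soon as $s\ge2$. For all $r>d$ and $s\ge2$,
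\[
\Omega_d\big(r^{d+1}s^d\big)\le f_r(d,s)\le O_d\big(r^{d+1}s^d\log(rs)\big).
\]
More generally, we determine $f_r(d,s)$ for all $r,s\ge2$ and all $d$ up to a factor $2^{O(\min\{r,d\})}\log(rs)$.

We also find all the exponents for the variant $F_r(d,s)$ of Chen, Ge, Shu, Wang and Xu, in which the convex sets in each union are pairwise disjoint.
\begin{itemize}
\item For fixed $d,s\ge2$, we have $F_r(d,s)=\Theta(r^{d+1}/\log r)$.
\item For fixed $r,d\ge2$, disjointness lowers the exponent of $s$ if and only if $r=d$. In particular $F_r(d,s)$ is not polynomially bounded in $r,d,s$, which answers a question of these authors.
\end{itemize}
\end{abstract}

\section{Introduction}
\subsection{Background}
Tverberg's theorem~\cite{Tv} says that any $(r-1)(d+1)+1$ points in $\R^d$ can be divided into $r$ parts whose convex hulls intersect. Equivalently, any $r$ convex sets containing the respective parts have a common point. In the 1970s Kalai asked what remains of this statement when convex sets are replaced by unions of a few convex sets; see~\cite[Problem~6.6]{BK} for two parts and~\cite{AS} for the general problem.

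Let $f_r(d,s)$ be the least $n$ such that every set of $n$ points in $\R^d$ has a partition $P_1\sqcup\dots\sqcup P_r$ for which $\bigcap_iC_i\ne\emptyset$ whenever each $C_i\supseteq P_i$ is a union of $s$ convex sets. Define $F_r(d,s)$ in the same way, allowing only those $C_i$ that are unions of $s$ \emph{pairwise disjoint} convex sets. Thus $F_r(d,s)\le f_r(d,s)$, and both equal $(r-1)(d+1)+1$ when $s=1$.

\subsection{Earlier results and questions}
Alon and Smorodinsky~\cite{AS} proved $f_r(d,s)=O(dr^2\log r\cdot s^r\log(1+s^r))$. They also gave a lower bound that is quadratic in $r$, and showed that it is sharp on the line. Chen, Ge, Shu, Wang and Xu~\cite{CGSWX} proved $f_r(d,s)>s^r$ for $d\ge2r-2$. Ge, Shu and Xu then showed that $f_2(2,s)=\Theta(s^2)$ and obtained the following estimates. For colored versions see~\cite{GSX,KS}.

\begin{theorem}[\cite{GSX}]\label{thm:GSX}
Let $r,d\ge2$. Then $f_r(d,s)>s^{\min\{r,d\}}$. If $d\ge r+2$, then $f_r(d,s)=\Omega((d-r+2)s^r\log(s+1))$. If $r>d$, then $f_r(d,s)=O_d(r^{d+2}s^{d+1}\log(ers))$.
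\end{theorem}

These results say a great deal about a fixed number of parts. They say much less about many parts in a fixed dimension, which is where Tverberg's theorem goes beyond Radon's. There the known bounds are of order $r^2$ and $r^{d+2}\log r$.

The function $F$ was introduced in~\cite{CGSWX}, where it is shown that $F_2(2,s)=O(s\log s)$ although $f_2(2,s)>s^2$. That paper also bounds $F_r(d,s)$ by $O_{d,r}(s^{2d+3})$, which was improved to $O_{d,r}(s^{d+1}\log s)$ in~\cite{AS}. It ends with the following question.

\begin{ques}[\cite{CGSWX}]\label{q:poly}
Does $F_r(d,s)$ admit an upper bound that is a polynomial in $r$, $d$ and $s$?
\end{ques}

\subsection{Our contributions}
Our main result covers all values of the three parameters. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:f}
There is an absolute constant $C$ such that for all $r,s\ge2$ and $d\ge1$, with $m=\min\{r,d\}$,
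\[
C^{-m}\cdot dr\binom rm s^m\ \le\ f_r(d,s)\ \le\ Cm^2\log(rs)\cdot dr\binom rm s^m .
\]
In particular, $\Omega_d(r^{d+1}s^d)\le f_r(d,s)\le O_d(r^{d+1}s^d\log(rs))$ for $r\ge d$.
\end{theorem}

So allowing a second convex set already raises the growth in $r$ from linear to degree $d+1$. For disjoint unions we can usually remove the logarithmic gap as well.

\begin{theorem}\label{thm:F}
Let $r>d\ge2$ and $s\ge2$. Then
\[
F_r(d,s)=\Theta_d\left((rs)^d\Big(1+\frac r{\log(rs)}\Big)\right),
\]
except possibly when $r/\log r<\log s<r\log r$. In that window the lower bound still holds, and the upper bound holds with an extra factor $\log r$.
\end{theorem}

For fixed $d$ and $s$, it follows that $F_r(d,s)=\Theta(r^{d+1}/\log r)=o(f_r(d,s))$. When $r>d$, however, disjointness never saves more than a factor $O_d(\log^2(rs))$. The remaining range is as follows.

\begin{theorem}\label{thm:few}
Let $d\ge3$ and $s\ge2$.
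\begin{enumerate}
\item[\textup{(1)}] If $2\le r<d$, then $F_r(d,s)>s^r$. If $3\le r<d$, then $F_r(d,s)=\Theta_d(s^r)$.
\item[\textup{(2)}] We have $s^{d-1}<F_d(d,s)\le O_d(s^{d-1}\log s)$.
\end{enumerate}
\end{theorem}

Part (1) gives $F_r(r+1,2)>2^r$, so the answer to Question~\ref{q:poly} is no. Part (2) shows that the planar saving found in~\cite{CGSWX} is the first case of a general phenomenon: for fixed $r,d\ge2$, the exponents of $s$ in $f$ and $F$ differ exactly when $r=d$.

Sections~\ref{sec:stack} and~\ref{sec:height} prove Theorem~\ref{thm:f}. Section~\ref{sec:bent} contains the lower bounds for $F$, and Sections~\ref{sec:two} and~\ref{sec:diag} contain the upper bounds.

\section{Stacked faces and $f_r(d,s)=\Omega_d(r^{d+1}s^d)$}\label{sec:stack}
\subsection{Notation and some geometric facts}
We regard a partition as a coloring $\chi:P\to[r]$, with possibly empty classes $P_i$. A \emph{cover} of $\chi$ consists of convex sets $X_{i,j}$, $i\in[r]$, $j\in[s]$, with $P_i\subseteq C_i:=\bigcup_jX_{i,j}$. We call $X_{i,j}$ a \emph{piece} of color $i$; pieces may be empty. A cover is \emph{separating} if $\bigcap_iC_i=\emptyset$, and \emph{disjoint} if pieces of the same color are pairwise disjoint. Then $\bar f_r(d,s):=f_r(d,s)-1$ is the largest size of a set all of whose colorings have separating covers. The same holds for $F_r(d,s)-1$ and disjoint separating covers.

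\begin{fact}\label{fact}
\textup{(1)} Pieces may be assumed to be convex hulls of subsets of $P$. \textup{(2)} In lower bound constructions, $P$ may be a multiset. \textup{(3)} Both $f$ and $F$ are nondecreasing in $r$ and $d$.
\end{fact}
\begin{proof}
For (1), assign every point to a piece of its color that contains it, and shrink each piece to the hull of its points. For (2), there are finitely many colorings, and an empty intersection of such hulls stays empty under small perturbations of the points. For (3), monotonicity in $d$ is clear. An additional color can be treated as color $1$ and also be covered by $\R^d$.
\end{proof}

\subsection{Geometric viewpoint of the construction}
We put many copies of a $d$-dimensional example on different supporting hyperplanes in $\R^{d+1}$. Pieces from different copies can then be merged without changing anything on these hyperplanes. This use of faces goes back to the torus construction in~\cite{CGSWX}, and Theorem~\ref{thm:GSX} already gains a factor $s$ per dimension. The new point is that $2u$ colors can cooperate to remove everything between $u(s-1)$ copies. Each dimension then contributes a factor of order $rs$.

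\subsection{The construction}
We start on the line, where the order $r^2s$ is due to Alon and Smorodinsky~\cite{AS}.

\begin{lemma}\label{lem:line}
For $u\ge1$ and $s\ge2$, we have $\bar f_{3u}(1,s)\ge u^2(s-1)$.
\end{lemma}
\begin{proof}
Color the integers in $J=[0,u^2(s-1)]$. Go through the $u(s-1)$ intervals $[(k-1)u,ku]$ and assign to each a color that does not occur in it, using no color more than $s-1$ times. This is possible, since at each step at most $u+1\le2u$ colors occur and fewer than $u$ are exhausted. Let $C_i$ be $J$ minus the intervals assigned to $i$. Each $C_i$ is a union of at most $s$ intervals, and $\bigcap_iC_i=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:lift}
For $u\ge1$ and $r,s\ge2$, we have $\bar f_{r+2u}(d+1,s)\ge u(s-1)\,\bar f_r(d,s)$.
\end{lemma}
\begin{proof}
Put $t=u(s-1)$ and $\eta=1/(5t)$. Let $Q\subseteq\R\times\R^{d-1}$ be an extremal set for $\bar f_r(d,s)$, scaled so that its first coordinates lie in $[-\eta,\eta]$. For $k\in[t]$ let
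\[
Q_k=\{(k+z,\ k^2+2kz,\ y):(z,y)\in Q\},\qquad h_k(x)=x_2-2kx_1+k^2,
\]
and let $P=\bigcup_kQ_k$. On $Q_l$ we have
\begin{equation}\label{eq:h}
h_k=(l-k)(l-k+2z).
\end{equation}
Thus $h_k=0$ on $Q_k$ and $h_k\ge3/5$ on $P\setminus Q_k$. Fix a coloring of $P$.

Each of the last $2u$ colors will cover all of $P$. Split $[t]$ into $u$ blocks of size $s-1$, and give each block $B$ two of these colors. The first has the pieces $\Conv(Q_k)$, $k\in B$, and $\Conv(\bigcup_{k\notin B}Q_k)$. The second cuts the sequence $Q_1,\dots,Q_t$ after each $k\in B$, and its pieces are the hulls of the resulting runs.

\begin{claim}\label{cl:isolate}
If $x$ is covered by all these $2u$ colors, then $x\in\Conv(Q_k)$ for some $k$.
\end{claim}
\begin{poc}
Let $k$ be least with $x\in\Conv(\bigcup_{l\le k}Q_l)$. Then $x_1\le k+\eta$. Also $x\in\Conv(\bigcup_{l\ge k}Q_l)$, which for $k>1$ follows from the cut after $k-1$. By~\eqref{eq:h}, the inequality $h_k\le t(x_1-k+\eta)$ holds on every $Q_l$ with $l\ge k$. Hence $h_k(x)\le2t\eta=2/5$, and so $x\notin\Conv(P\setminus Q_k)$. The first color of the block containing $k$ now forces $x\in\Conv(Q_k)$.
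\end{poc}

Each $Q_k$ is an affine copy of $Q$. So its points of the first $r$ colors have a separating cover by pieces $X^k_{i,j}\subseteq\Conv(Q_k)$. Put $X_{i,j}=\Conv(\bigcup_kX^k_{i,j})$. Then $X_{i,j}\cap\{h_k=0\}=X^k_{i,j}$, so no point of $\Conv(Q_k)$ is covered by all of the first $r$ colors. By Claim~\ref{cl:isolate}, the whole cover is separating.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:f}]
If $r\ge2d+1$, take $u=\lfloor r/(2d+1)\rfloor\ge r/(6d)$. Lemma~\ref{lem:line} and $d-1$ applications of Lemma~\ref{lem:lift} give
\[
f_r(d,s)>u^{d+1}(s-1)^d\ge\frac r{6d}\Big(\frac{rs}{12d}\Big)^d .
\]
This suffices because $\binom rd\le(er/d)^d$. If $r\le2d$, then $r\binom rm=2^{O(m)}$, so we only need $f_r(d,s)\ge2^{-O(m)}ds^m$. For $d=1$, cover $s$ points by singletons. For $2\le d\le r+1$, use the first bound in Theorem~\ref{thm:GSX}. For $d\ge r+2$, use the second bound and $d-r+2\ge d/r$.
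\end{proof}

\section{Height ranges and $f_r(d,s)=O_d(r^{d+1}s^d\log(rs))$}\label{sec:height}
\subsection{Tools and auxiliary results}
Call $\ell(x)=x_d$ the \emph{height} of $x$. The \emph{range} of a tuple of convex sets is the image of their intersection under $\ell$, a possibly empty interval. We count $\emptyset$ and $\R^d$ as halfspaces.

The upper bound of~\cite{GSX} records empty intersections of up to $d+1$ pieces. We record the ranges of $d$-tuples instead. That these determine all intersections was observed by Bukh and Jeffs in their enumeration of nerves.

\begin{lemma}[\cite{BJ}]\label{lem:slice}
The range of a tuple of at least $d$ convex sets in $\R^d$ is the intersection of the ranges of its $d$-element subtuples.
\end{lemma}
\begin{proof}
Apply Helly's theorem in each hyperplane $\{\ell=t\}$.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $\Sigma$ be a collection of tuples from a finite family of polytopes $X_i$. There are polyhedra $K_i\supseteq X_i$, defined by at most $2\sum_{\sigma\in\Sigma}|\sigma|$ halfspaces in total, such that each tuple in $\Sigma$ has the same range for the $K_i$ as for the $X_i$.
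\end{lemma}
\begin{proof}
Write $X_i=\{x:A_ix\le b_i\}$ and fix $\sigma\in\Sigma$. Suppose its range has maximum $t$. By linear programming duality there are vectors $y_i\ge0$, $i\in\sigma$, with $\sum_iy_i^TA_i=\ell$ and $\sum_iy_i^Tb_i=t$. The halfspace $\{y_i^TA_ix\le y_i^Tb_i\}$ contains $X_i$, and $\ell\le t$ on the intersection of these halfspaces. Treat the minimum in the same way. If the range is empty, Farkas' lemma similarly gives halfspaces with no common point. Let $K_i$ be the intersection of all halfspaces obtained for $X_i$.
\end{proof}

The next lemma is the counting argument of Alon and Smorodinsky~\cite{AS}; see also~\cite{GSX}.

\begin{lemma}\label{lem:count}
Suppose that every $r$-coloring of an $n$-point set in $\R^d$ has a separating cover whose pieces are defined by at most $L$ halfspaces in total. Then $n=O(drL\log(rsL))$.
\end{lemma}
\begin{proof}
We may assume $x:=n/(d+1)\ge1$. By the Sauer--Shelah lemma, halfspaces have at most $(ex)^{d+1}$ traces on the set. So the covers have at most $(rs(ex)^{d+1})^L$ traces. In a separating cover every point is missed by some color, so one trace serves at most $(r-1)^n\le e^{-n/r}r^n$ colorings. Hence $x\le rL\log(ersx)$, which gives $x=O(rL\log(rsL))$.
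\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:f}}
Take a separating cover by polytopes. Apply Lemma~\ref{lem:cert} to all $m$-tuples of pieces with distinct colors. The enlarged pieces are defined by $L=2m\binom rms^m$ halfspaces. Every $r$-tuple with one piece of each color keeps its range, trivially if $m=r$ and by Lemma~\ref{lem:slice} if $m=d$. These ranges are empty, so the enlarged cover is separating. Now use Lemma~\ref{lem:count} and $\log(rsL)=O(m\log(rs))$. \qed

\section{Bent lattices and lower bounds for $F_r(d,s)$}\label{sec:bent}
In both constructions the points are a perturbed grid, and each color groups its points according to one coordinate. This makes the covers disjoint. The perturbation makes them separating.

\subsection{Few parts: $F_r(r+1,s)>s^r$}
\begin{lemma}\label{lem:saddle}
For $r\ge2$ there are points $x_a\in\R^{r+1}$, $a\in[s]^r$, such that the layers $L_{i,j}=\{x_a:a_i=j\}$ satisfy the following for every $a$.
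\begin{enumerate}
\item[\textup{(i)}] For $i\in[r]$, the $i$-th coordinate of $x_a$ is within $1/3$ of $a_i$.
\item[\textup{(ii)}] $\bigcap_{i=1}^r\Conv(L_{i,a_i})=\{x_a\}$.
\item[\textup{(iii)}] The point $x_a$ is a vertex of both $\Conv(L_{1,a_1})$ and $\Conv(L_{2,a_2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r=2$ take $x_a=(a_1,a_2,a_1^2-a_2^2)$. The layers lie on parabolas, which gives (iii). A point of both hulls has the form $(a_1,a_2,z)$. Concavity in the first layer gives $z\le a_1^2-a_2^2$, and convexity in the second gives the reverse inequality.

To pass from $r$ to $r+1$, write $x_a=(y,z)$, rescale the last coordinate so that $|z|\le1/3$, and put $x_{(a,k)}=(y,k+z,k^2+2kz)$. As in~\eqref{eq:h}, some affine function vanishes on the new layer $L_{r+1,k}$ and is positive on all other points. For $i\le r$, its zero set cuts from the new $\Conv(L_{i,j})$ a face, namely the $k$-th affine copy of the old one. So (i)--(iii) persist.
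\end{proof}

Given a coloring, put $X_{i,j}=\Conv(L_{i,j}\cap P_i)$. This cover is disjoint by (i). By (ii), a common point must be some $x_a$, and by (iii) it would have both color $1$ and color $2$. Hence $F_r(r+1,s)>s^r$. With Fact~\ref{fact}(3), this proves all lower bounds in Theorem~\ref{thm:few}.

\subsection{Many parts: the lower bound in Theorem~\ref{thm:F}}
\paragraph{Selection of points.}
We work in $V=\{(x_0,\dots,x_d):\sum_lx_l=0\}\cong\R^d$. Put $u=\lfloor r/(d+1)\rfloor$ and $M=u(s-1)$, and let $1\le M_0\le M$. Let $J_1=\dots=J_d=[M]$. By averaging, there is an interval $J_0$ of $M_0$ integers such that $A=V\cap(J_0\times\dots\times J_d)$ satisfies
\begin{equation}\label{eq:A}
|A|\ge M^{d-1}M_0/(2d).
\end{equation}
The quadratic forms $Q_l(a)=\|a\|^2-(d+1)a_l^2$, $0\le l\le d$, sum to zero. For $a\in A$ and small $\eta>0$ define
\[
x(a)=a+\eta\,(Q_0(a),\dots,Q_d(a))\in V,\qquad \phi_{l,a}(x)=\big(e_l-\eta\nabla Q_l(a)\big)\cdot\big(x-x(a)\big).
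\]
Then $\sum_l\phi_{l,a}=0$ on $V$, and $\phi_{l,a}(x(b))=b_l-a_l+\eta Q_l(b-a)+O(\eta^2)$. If $b_l=a_l$, then $Q_l(b-a)=\|b-a\|^2$. So we can fix $\eta$ so small that $\delta:=\max_{a,l}|x(a)_l-a_l|<1/(d+1)$ and
\begin{equation}\label{eq:phi}
\phi_{l,a}(x(b))>0\qquad\text{for all distinct }a,b\in A\text{ with }b_l\ge a_l .
\end{equation}
The multiset $P$ will consist of one or more copies of each $x(a)$.

\paragraph{Selection of pieces.}
Fix a coloring, and disjoint sets $T_0,\dots,T_d$ of $u$ colors each. All other colors are covered by $V$. Suppose that for each $l$ and $c\in J_l$ we have chosen a nonempty set $R(l,c)\subseteq T_l$, and that each color is in at most $s-1$ of these sets. A color $i\in T_l$ cuts $J_l$ just before each $c$ with $i\in R(l,c)$. For each of the at most $s$ runs, its piece is the hull of the points $x(b)$ of color $i$ with $b_l$ in that run. This is a disjoint cover.

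\begin{claim}\label{cl:lattice}
If the cover is not separating, then for some $a\in A$ every color of $\bigcup_lR(l,a_l)$ occurs among the copies of $x(a)$.
\end{claim}
\begin{poc}
Let $x$ be a common point. Its coordinate $x_l$ lies in $[\min J_l-\delta,\max J_l+\delta]$. A color in $R(l,c)$ excludes $c-1+\delta<x_l<c-\delta$. Hence $|x_l-a_l|\le\delta$ for some $a_l\in J_l$. Then $|\sum_la_l|<1$, so $a\in A$.

For $i\in R(l,a_l)$, the piece of color $i$ containing $x$ is generated by points $x(b)$ with $b_l\ge a_l$. By~\eqref{eq:phi}, $\phi_{l,a}(x)\ge0$, and equality requires $x(a)$ to be among the generators. Since $\sum_l\phi_{l,a}(x)=0$, equality holds for every $l$.
\end{poc}

First take $M_0=M$, one copy of each point, and singletons for the sets $R(l,c)$. One point cannot have $d+1$ colors. So Claim~\ref{cl:lattice} and~\eqref{eq:A} give $F_r(d,s)>M^d/(2d)=\Omega_d((rs)^d)$. This is enough if $u<4$.

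For $u\ge4$, take $\lfloor u/4\rfloor$ copies of each point, $k=\lceil\log_2(2M^d)\rceil$ and $M_0=\lceil M/(2k)\rceil$. Use singletons for $l\ge1$, and choose the sets $R(0,c)$ one at a time, each of size at most $k$. Before each choice, colors of $T_0$ have been used at most $(M_0-1)k\le M/2$ times, so at least $u/2$ of them are not exhausted. Draw $k$ of these independently and uniformly. The probability that all of them occur at a given $x(a)$ is at most $2^{-k}$, and $|A|\le M^d$. So we can choose $R(0,c)$ so that no $x(a)$ carries all its colors. By Claim~\ref{cl:lattice},
\[
F_r(d,s)>\Big\lfloor\frac u4\Big\rfloor\frac{M^d}{4dk}=\Omega_d\Big(\frac{r(rs)^d}{\log(rs)}\Big).
\]
This completes the proof of the lower bound. \qed

\section{Upper bounds for $F_r(d,s)$ via coloring in two rounds}\label{sec:two}
Disjoint covers have short descriptions. So it is enough to find, for each description, many independent local events that force a common point, even if each event is unlikely. In this section implied constants depend only on $d$.

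\subsection{Tools and auxiliary results}
\begin{lemma}\label{lem:label}
Let $P\subseteq\R^d$ have $n\ge s\ge2$ points, where $d\ge2$. There is a family $\mathcal J$ of maps $P\to[s]$ with $\log|\mathcal J|=O(s^{\min\{2,d-1\}}\log n)$ and the following property. For any pairwise disjoint polytopes $X_1,\dots,X_s$, some $j\in\mathcal J$ takes the value $a$ on $P\cap X_a$ for every $a$.
\end{lemma}
\begin{proof}
Separating each pair encloses the $X_a$ in pairwise disjoint open polyhedra, defined by $O(s^2)$ halfspaces. In the plane $O(s)$ halfplanes suffice. Indeed, any $k\ge3$ pairwise disjoint compact convex sets can be covered by $k$ convex polygons with disjoint interiors and at most $6k-9$ sides in total~\cite{ERS}, and we apply this to small neighborhoods of the nonempty $X_a$. Let $j(p)$ be the index of the polyhedron containing $p$, or $1$ if there is none. Each halfspace has $n^{O(1)}$ possible traces and $s$ possible indices.
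\end{proof}

For $\mathbf j=(j_1,\dots,j_r)\in\mathcal J^r$, the \emph{$\mathbf j$-cover} of a coloring has the pieces $X_{i,a}=\Conv\{p\in P_i:j_i(p)=a\}$. If a coloring has a disjoint separating cover, then one of its $\mathbf j$-covers is separating. So we look for a coloring with no separating $\mathbf j$-cover.

\begin{lemma}\label{lem:YY}
Every finite nonempty $W\subseteq\R^d$ has subsets $W_1,\dots,W_{2^d}$ of size at least $2^{-d}|W|$, and a point $y\in\Conv(W)$, such that $y$ lies in the hull of every set that meets all the $W_l$.
\end{lemma}
\begin{proof}
We use the Yao--Yao theorem~\cite{YY,Le}: an absolutely continuous probability measure on $\R^d$ can be split evenly by $2^d$ convex cones with a common apex, such that each closed halfspace containing the apex contains one of the cones. In particular, any set meeting all the cones has the apex in its hull. Spread the points of $W$ uniformly over balls of radius $\eta$, and let $W_l$ consist of the points whose ball meets the $l$-th cone. Then let $\eta\to0$ along a sequence on which the $W_l$ are constant and the apex converges.
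\end{proof}

A \emph{demand} is a pair $(U,i)$, and a coloring \emph{meets} it if some point of $U$ has color $i$.

\begin{lemma}\label{lem:switch}
Let $(U_1,i_1),\dots,(U_t,i_t)$ be demands with $|U_e|\ge2e$ for all $e$. A uniformly random $r$-coloring meets all of them with probability at least $\prod_e(1+8r^2/|U_e|^2)^{-1}$.
\end{lemma}
\begin{proof}
Let $\mathcal A_e$ be the set of colorings that meet the first $e$ demands. For a coloring in $\mathcal A_{e-1}\setminus\mathcal A_e$, fix one witness for each earlier demand. At least $|U_e|/2+1$ points of $U_e$ are not witnesses. Giving two of them color $i_e$ produces a member of $\mathcal A_e$, and this can be done in at least $|U_e|^2/8$ ways. The result has exactly two points of color $i_e$ in $U_e$, so it arises at most $r^2$ times. Hence $|\mathcal A_{e-1}\setminus\mathcal A_e|\le8r^2|\mathcal A_e|/|U_e|^2$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:few}(1)}
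Let $3\le r<d$, $T=(r-1)(d+1)+1$ and $|P|=n=Ks^r$. Color $P$ uniformly at random and fix $\mathbf j$. There are at least $n/T-s^r$ disjoint $T$-subsets of $P$ on each of which all the $j_i$ are constant. Each is colored as a Tverberg partition with probability at least $r^{-T}$, and then the $\mathbf j$-cover is not separating. So some $\mathbf j$-cover is separating with probability at most
\[
\exp\big(O(s^2\log n)-r^{-T}(K/T-1)s^r\big).
\]
This is less than $1$ for a large constant $K$. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:F}}
Put $N=(rs)^d$ and $\Lambda=\log(rs)$. Let $\omega=\log r$ in the exceptional window and $\omega=1$ otherwise. For a large constant $K$, let
\[
|P|=n=\lceil K\omega N(1+r/\Lambda)\rceil,\qquad k:=rN/n\le\min\{r,\Lambda\}/K .
\]
By Theorem~\ref{thm:f} we may assume that $rs$ is large in terms of $d$ and $K$. Then $\log n=O(\Lambda)$, and no implied constant below depends on $K$.

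Order $P$ by height, breaking ties arbitrarily. Given $\mathbf j$ and a set $I$ of $d$ colors, the map $p\mapsto(j_i(p))_{i\in I}$ divides $P$ into at most $s^d$ classes. A \emph{list} is such a class, together with $I$, read either upwards or downwards. For each $\mathbf j$ there are at most $2\binom rds^d\le N$ lists. A subset of a list is \emph{complete} if the $d$ hulls of its points of the colors $i\in I$ have a common point. A list \emph{serves} one of its points $p$ if its initial segment ending at $p$ is complete.

Suppose that every list containing $p$ serves $p$. Then for each $I$, the pieces $X_{i,j_i(p)}$, $i\in I$, have a common point at height at least $\ell(p)$ and one at height at most $\ell(p)$. By Lemma~\ref{lem:slice}, the $\mathbf j$-cover is not separating.

Put $q=d2^d$. By Lemma~\ref{lem:YY}, a subset $W$ of a list is complete if its $q$ demands $(W_l,i)$, $i\in I$, are met.

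\paragraph{The first round.}
Independently give each point a uniformly random color with probability $1/2$, and otherwise leave it uncolored. A list containing $p$ is \emph{open at $p$} if it does not serve $p$ after this round.

\begin{claim}\label{cl:first}
With positive probability, at least $n/2$ points are uncolored, and for every $\mathbf j$ there are $O(rN(1+\Lambda/s))$ pairs $(\sigma,p)$ in which the list $\sigma$ is open at $p$.
\end{claim}
\begin{poc}
The points at which $\sigma$ is open form an initial segment; let $Z_\sigma$ be its length. Put $\lambda=1/(2^{d+2}r)$. The demands of the first $\rho$ points show that $\Pr[Z_\sigma\ge\rho]\le qe^{-2\lambda\rho}$. Hence $\mathbb E\,e^{\lambda Z_\sigma}\le1+q$.

Fix $I$, the maps $(j_i)_{i\in I}$ and a direction. The corresponding lists are disjoint, so their $Z_\sigma$ are independent, and $\Pr[\lambda\sum Z_\sigma\ge x]\le(1+q)^{s^d}e^{-x}$. There are at most $r^d|\mathcal J|^d$ such choices. So for some $x=O(s^d+s^{d-1}\Lambda)$, with probability at least $3/4$ every one of these sums is at most $x/\lambda$. Add over the at most $r^d$ choices of $I$ and a direction. Finally, at least $n/2$ points are uncolored with probability at least $1/2$.
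\end{poc}

\paragraph{The second round.}
Fix such an outcome and color the remaining points uniformly at random. Fix $\mathbf j$. By Markov's inequality there is a set $P^*$ of at least $n/4$ of the remaining points, each with at most
\[
b=O(k(1+\Lambda/s))
\]
open lists.

\begin{claim}\label{cl:second}
Every $P'\subseteq P^*$ with $|P'|\ge n/8$ contains a set $S$ of size $O(r\Lambda^4)$ with the following property. With probability at least $(rs)^{-1/2}$, the first round and the colors of $S$ make some point served by all its lists.
\end{claim}
\begin{poc}
\emph{Case 1: $\log s\ge r\log r$.} Here $\Lambda=O(s)$, so $b=O(r/K)$. Go through all lists, and let each reserve its first $d^2$ points of $P'$ that are not yet reserved, or all of them if there are fewer. As $d^2N<n/8$, some $p\in P'$ is never reserved. Every list containing $p$ has therefore reserved $d^2$ points that precede $p$. Since $d^2=(d-1)(d+1)+1$, Tverberg's theorem gives a coloring that makes these points complete. Let $S$ be the union of the disjoint sets reserved by the lists open at $p$. The success probability is at least $r^{-d^2b}\ge s^{-1/2}$ for large $K$.

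\emph{Case 2: $\log s<r\log r$.} Here $b\le\Lambda^2$ and $\log\Lambda=O(\log r)$. Also $n\ge\frac12KN\log r$. In the window this comes from $\omega$, and otherwise from $\Lambda\le2r/\log r$. Put
\[
D=2^{d+1}q,\qquad g(\rho)=\log\big(1+2^{2d+3}r^2/\rho^2\big),
\]
and note that $\sum_{\rho\ge1}g(\rho)\le\int_0^\infty g=O(r)$.

For $p\in P'$ and a list $\sigma$ containing it, let $\rho_\sigma(p)$ be the position of $p$ in $\sigma\cap P'$. Each value is taken by at most $N$ pairs $(\sigma,p)$. We claim that some $p\in P'$ satisfies both of the following.
\begin{enumerate}
\item[(a)] $\sum_{\sigma\ni p}g(\rho_\sigma(p))=O(k)$.
\item[(b)] For each $\rho\ge1$, at most $\rho/D$ of the lists open at $p$ have $\rho_\sigma(p)\le\rho$.
\end{enumerate}
Choose $p$ uniformly. The sum in (a) has expectation $O(rN/n)=O(k)$, so (a) holds with probability at least $2/3$ for a suitable constant. As $b\le\Lambda^2$, condition (b) follows if, for each power of two $\rho\le2D\Lambda^2$, at most $\rho/(2D)$ lists have $\rho_\sigma(p)\le\rho$. Each of these $O(\log r)$ conditions fails with probability at most $16DN/n=O(1/(K\log r))$. So such a $p$ exists for large $K$.

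Let $\rho_0=\lceil Dr\Lambda^2\rceil$. For each $\sigma$ open at $p$, let $W^\sigma$ consist of the first $\min\{\rho_\sigma(p),\rho_0\}$ points of $\sigma\cap P'$. Their union $S$ has size $O(r\Lambda^4)$. Order the $W^\sigma$ by size. By (b) and the choice of $\rho_0$, the $t$-th has at least $Dt$ points, so the sets in its $q$ demands have at least $2qt$ points. Thus Lemma~\ref{lem:switch} applies to all the demands in this order. Since $bg(\rho_0)\le1$, all $W^\sigma$ are complete with probability at least
\[
\exp\Big(-q\sum_\sigma g(|W^\sigma|)\Big)\ge e^{-O(k+1)}\ge(rs)^{-1/2}.
\]
In that event every list containing $p$ serves $p$.
\end{poc}

Apply Claim~\ref{cl:second} repeatedly, deleting $S$ each time. This gives $\Omega(n/(r\Lambda^4))=\Omega(N/\Lambda^5)$ pairwise disjoint sets, whose events are independent. So the $\mathbf j$-cover is separating with probability at most $\exp(-\Omega((rs)^{d-1/2}/\Lambda^5))$. There are only $|\mathcal J|^r\le\exp(O((rs)^{d-1}\Lambda))$ choices of $\mathbf j$. As $rs$ is large, some coloring has no separating $\mathbf j$-cover, and $F_r(d,s)\le n$. \qed

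\section{Holes in slices and $F_d(d,s)=O_d(s^{d-1}\log s)$}\label{sec:diag}
In a disjoint separating cover with $d$ colors, no point lies in $d$ pieces. Conversely, any cover with $d$ colors and no point in $d$ pieces is separating. So the upper bound in Theorem~\ref{thm:few}(2) follows from Lemma~\ref{lem:count} and the next proposition with $M=ds$. It is a higher-dimensional analogue of the planar theorem of~\cite{ERS}, which plays the same role in~\cite{CGSWX}.

\begin{prop}\label{prop:holes}
Let $d\ge3$, and let $X_1,\dots,X_M$ be polytopes in $\R^d$ with no point in $d$ of them. There are polyhedra $K_i\supseteq X_i$, defined by $O_d(M^{d-1})$ halfspaces in total, with no point in $d$ of them.
\end{prop}
\begin{proof}
Let $\mathcal Y=(Y_1,\dots,Y_M)$ be a family of possibly empty polytopes in $\R^{d-1}$. Its \emph{holes} are the bounded components of the complement of its union. We use homology over $\mathbb F_2$. The nerve theorem and Alexander duality identify $H_{d-2}$ of the nerve with the space of locally constant functions on that complement which vanish on the unbounded component. This identification is natural (see~\cite{BKRR} for the nerve theorem): enlarging the sets corresponds to restricting the functions.

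Call $\mathcal Y$ \emph{sparse} if no point lies in $d$ of its members. Then $H_{d-2}$ is just the space of cycles supported on the $(d-1)$-element faces of the nerve. The indicator functions of the holes give a basis $B(\mathcal Y)$ of this space.

\begin{claim}\label{cl:basis}
Let $\mathcal Y,\mathcal Y'$ be sparse with $Y_i\subseteq Y_i'$ for all $i$. If the nerve of $\mathcal Y'$ has $e$ additional faces with $d-1$ elements, then $|B(\mathcal Y)\triangle B(\mathcal Y')|\le3e$.
\end{claim}
\begin{poc}
The map on homology is an inclusion of cycle spaces, of codimension at most $e$. So every old hole contains a new hole, and its cycle is the sum of the cycles of the new holes inside it. There are at most $e$ more new holes than old ones. Hence all but at most $e$ old holes contain exactly one new hole and keep their cycle. This gives $|B(\mathcal Y)\setminus B(\mathcal Y')|\le e$ and $|B(\mathcal Y')\setminus B(\mathcal Y)|\le2e$.
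\end{poc}

Let $\mathcal X_t$ be the family of slices of the $X_i$ at height $t$, viewed in $\R^{d-1}$. Let $\Sigma$ be the set of $d$-tuples $\sigma$ whose boundary $\partial\sigma$ belongs to $B(\mathcal X_t)$ for some $t$.

\begin{claim}
$|\Sigma|\le12\binom M{d-1}$.
\end{claim}
\begin{poc}
Let $e(t)$ be the number of $(d-1)$-tuples whose range has $t$ as an endpoint. Thicken the nonempty members of $\mathcal X_t$ to small polytopal neighborhoods with the same nerve. By compactness these contain the members of $\mathcal X_{t'}$ for all $t'$ near $t$. Two applications of Claim~\ref{cl:basis} give $|B(\mathcal X_t)\triangle B(\mathcal X_{t'})|\le3e(t)$. So $B(\mathcal X_t)$ is constant between consecutive endpoints, and at most $6e(t)$ new elements appear as we reach and pass an endpoint $t$. It is empty for very negative $t$, and $\sum_te(t)\le2\binom M{d-1}$.
\end{poc}

Apply Lemma~\ref{lem:cert} to $\Sigma$ and to all $(d-1)$-tuples, and intersect the resulting polyhedra with a simplex containing all the $X_i$. This gives polytopes $K_i$ defined by $O_d(M^{d-1})$ halfspaces. In any family lying between $(X_i)$ and $(K_i)$, the $(d-1)$-tuples have their original ranges, and the tuples in $\Sigma$ have empty intersection.

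Suppose that a point at height $t$ lies in $d$ of the $K_i$. From now on we work in this slice. Replace the $X_i$ by the $K_i$ one at a time. At some step we have a sparse family $\mathcal Y$ that stops being sparse when $Y_i$ is replaced by $K_i$. As the ranges of $(d-1)$-tuples are preserved, $Y_i\ne\emptyset$, and Claim~\ref{cl:basis} gives $B(\mathcal Y)=B(\mathcal X_t)$.

Among the points of $K_i$ lying in $d-1$ other members of $\mathcal Y$, let $y$ be one nearest to $Y_i$. Then $y\notin Y_i$. Replace $Y_i$ by $\Conv(Y_i\cup\{y\})$. All points of this set other than $y$ are strictly nearer to $Y_i$. Hence the new nerve has exactly one face $\sigma$ with $d$ elements, and it has the same faces with $d-1$ elements as before. The kernel of the induced map on $H_{d-2}$ is therefore $\{0,\partial\sigma\}$. On the other hand, the kernel of a restriction of functions is spanned by the holes that are completely covered. So $\partial\sigma\in B(\mathcal Y)=B(\mathcal X_t)$, and $\sigma\in\Sigma$. But the sets indexed by $\sigma$ share the point $y$, a contradiction.
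\end{proof}

\section{Concluding remarks}
The exponents of $r$ and $s$ in both $f_r(d,s)$ and $F_r(d,s)$ are now known in every fixed dimension $d\ge2$. Some logarithmic factors remain undetermined. For $F$, they occur when $r=2$, when $r=d$, and in the window of Theorem~\ref{thm:F}. For $f$, our bounds differ by a factor $\log(rs)$ in fixed dimension. Theorem~\ref{thm:GSX} shows that such a factor is needed when $d\ge r+2$, while on the line it is not~\cite{AS}.

\begin{ques}
Is $f_r(d,s)=\Theta_d(r^{d+1}s^d)$ uniformly for all $r>d$ and $s\ge2$?
\end{ques}

On the line, the sharp upper bound of~\cite{AS} comes from a periodic coloring. A positive answer may require a substitute for that coloring in higher dimensions.

\end{document}
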